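\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\DeclareMathOperator{\fix}{Fix}
\renewcommand{\hat}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Non-contractible periodic orbits]{An elementary proof of Tal's theorem on non-contractible periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of F.~A.~Tal gives three alternatives for a homeomorphism of a compact orientable surface that is isotopic to the identity: (1) its contractible fixed points form an essential set, (2) periodic orbits realize all small rational rotation numbers along some nontrivial deck transformation, or (3) its contractible periodic orbits lift to sets of uniformly bounded diameter. We give a short proof that relies only on Brouwer's translation arcs, Franks' lemma and textbook facts about simple closed curves. It uses no transverse foliations, maximal isotopies, forcing theory or Nielsen--Thurston classification, and it gives an explicit interval of rotation numbers in (2).
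\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a compact connected orientable surface, with or without boundary, and let $\pi:\hat S\to S$ be its universal covering. A homeomorphism $g$ of $S$ isotopic to the identity has a lift $\hat g$ that commutes with every deck transformation. Once this lift is chosen, a periodic point of $g$ is called \emph{contractible} if its lifts are periodic for $\hat g$, and \emph{non-contractible} otherwise.

Tal \cite{Tal} discovered that, unless the fixed point set is degenerate, a contractible periodic orbit cannot travel far in $\hat S$ without forcing non-contractible ones. The purpose of this note is to give an elementary proof of his result:

\begin{theorem}[Tal]\label{th:main}
For $S$, $g$ and $\hat g$ as above, at least one of the following holds:
\begin{enumerate}
\item The set $\pi(\fix(\hat g))$ is essential.
\item There are a deck transformation $T\neq \Id$ and $\varepsilon>0$ such that the equation $\hat g^q(\hat z)=T^p(\hat z)$ has a solution for all integers $p$ and $q\ge1$ with $\abs{p/q}<\varepsilon$.
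\item There is $M>0$ such that every periodic orbit of $\hat g$ has diameter less than $M$.
\end{enumerate}
\end{theorem}

The original proof uses the transverse foliations of Le Calvez and Jaulent \cite{LC, Ja} to produce a periodic orbit linked with a fixed point and with one of its translates. It concludes by Thurston's classification, two theorems of Handel \cite{Ha1, Ha2} and a theorem of Boyland, Guaschi and Hall \cite{BGH}. Le Calvez and Tal \cite[Theorem H]{LCT} later gave a second proof, as an application of their forcing theory, which is also built on maximal isotopies and transverse foliations. That method reaches bi-recurrent points, and Liu and Tal \cite{LT} obtained from it a version for nonwandering points. We do not address these extensions.

We deduce Theorem \ref{th:main} from a quantitative statement in the plane. Recall that a set is \emph{free} for a map if it is disjoint from its image.

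\begin{theorem}\label{th:plane}
Let $G$ be a group of orientation-preserving homeomorphisms of $\R^2$ acting freely and properly discontinuously, and let $f$ be an orientation-preserving homeomorphism of $\R^2$ commuting with every element of $G$. Let $B$ be an open disk that is free for $f$. Suppose that an $f$-orbit of period $k$ meets three pairwise disjoint translates $T_1(B)$, $T_2(B)$, $T_3(B)$, with $T_i\in G$. Then there are $i\ne j$ such that, for $T=T_j^{-1}T_i$, the map $T^{-p}f^q$ has a fixed point for all integers $p$ and $q\ge1$ with $\abs{p/q}<1/(3k)$.
\end{theorem}

The idea is as follows. If $T^{-p}f^q$ has no fixed point and $p/q>0$, then Franks' lemma shows that the iterates of a translation arc advance in the direction of $T$ with speed at most $p/q$. When $p/q$ is small they advance too slowly to capture a new point of the translated orbits at every step. At a step where nothing is captured, the orbit is separated from its $T$-translate by disks that are invariant up to isotopy. But a free disk cannot meet three periodic orbits that lie in disjoint disks of this kind.

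This last fact is an analogue, up to isotopy, of the triple boundary lemma of Koropecki, Le Calvez and Tal \cite{KLT}, who used their lemma to bound invariant disks without foliations. The pigeonhole argument that produces three translates of one disk comes from \cite{Tal}. Chains of translated disks go back to Franks \cite{Fr}, and taking the complement of a union of iterates is a familiar device in annulus dynamics (see for instance \cite{BCLP}). The main new step is the counting argument of Proposition \ref{pr:split}, which takes the place of both Nielsen--Thurston theory and forcing.

Section 2 states the classical results we quote and proves the lemma on three orbits. Both theorems are proved in Section 3.

\section{Preliminary results}

As in \cite{Tal}, a subset of $S$ is \emph{inessential} if it has an open neighborhood all of whose loops are null-homotopic in $S$, and \emph{essential} otherwise. Distances in $\hat S$ are measured with a metric lifted from $S$, so deck transformations are isometries.

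Disks are topological disks, arcs are compact and simple, and $\Sp=\R^2\cup\{\infty\}$. We use two facts of plane topology without further comment. If $\Lambda\subset\R^2$ is closed, connected and unbounded, then every component of $\R^2\sm\Lambda$ is an open disk with connected complement. A finite subset of a connected open set $W\subset \R^2$ lies in the interior of some closed disk contained in $W$.

\subsection{Brouwer homeomorphisms}

A \emph{Brouwer homeomorphism} is an orientation-preserving homeomorphism of $\R^2$ without fixed points. Part (a) below is Brouwer's lemma on translation arcs \cite{Br, Gu}. Part (b) is Franks' lemma \cite[Proposition 1.3]{Fr}, applied to thin disks around the arcs.

\begin{lemma}\label{lm:brouwer}
Let $h$ be a Brouwer homeomorphism.
\begin{itemize}
\item[(a)] Every $x\in\R^2$ is joined to $h(x)$ by an arc that is free for $h^2$.
\item[(b)] There is no family $(\alpha_s)_{s\in\Z/r\Z}$, $r\ge1$, of pairwise disjoint arcs, free for $h$, such that for every $s$ one has $h^{n_s}(\alpha_s)\cap\alpha_{s+1}\neq\emptyset$ for some $n_s\ge1$.
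\end{itemize}
\end{lemma}

By the case $r=1$ of (b), an arc that is free for $h$ is free for all its positive powers. In particular $h$ has no periodic points, and these powers are Brouwer homeomorphisms.

\subsection{Curves and reducing disks}

Let $X\subset\Sp$ be a finite set with at least four points, and give $\Sp\sm X$ a complete hyperbolic metric of finite area. By a \emph{curve} we mean a simple closed curve in $\Sp\sm X$ with at least two points of $X$ on each side. A \emph{bigon} between two curves is a closed disk in $\Sp\sm X$ bounded by one subarc of each. The following facts are standard; see \cite[Section 1.2 and Lemma 2.9]{FM}.

\begin{lemma}\label{lm:curves}
\begin{itemize}
\item[(a)] Every curve is carried to a geodesic by an isotopy of $\Sp$ fixing $X$, and this geodesic depends only on the free homotopy class of the curve in $\Sp\sm X$. Disjoint curves have disjoint or equal geodesics. Two distinct geodesic curves are transverse and form no bigon.
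\item[(b)] Let $c,c_1,\dots,c_n$ be distinct geodesic curves, with $c_1,\dots,c_n$ pairwise disjoint. Every homeomorphism of $\Sp$ preserving $X$ is isotopic, relative to $X$, to one that maps each of these curves to a geodesic.
\end{itemize}
\end{lemma}

In the rest of this section, $f$ is an orientation-preserving homeomorphism of $\R^2$. Given a finite $f$-invariant set $Z$, a closed disk $D\subset\R^2$ is \emph{reducing for $Z$} if $\partial D$ misses $Z$ and is freely homotopic to $f(\partial D)$ in $\R^2\sm Z$. In that case $D$ and $f(D)$ contain the same points of $Z$, so $D\cap Z$ is invariant.

\begin{lemma}\label{lm:criterion}
Let $W\subset\R^2$ be an open disk, and let $D\subset W$ be a closed disk whose interior contains $Z\cap W$. If $f(D)\subset W$ or $f^{-1}(D)\subset W$, then $D$ is reducing for $Z$.
\end{lemma}

\begin{proof}
By symmetry, assume $f(D)\subset W$. The finite set $Z\cap W$ is mapped into itself, so it is invariant and lies in the interior of $f(D)$ too. Hence $\partial D$ and $f(\partial D)$ are both homotopic, in $W\sm Z$, to the boundary of a closed disk in $W$ that contains $D\cup f(D)$ in its interior.
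\end{proof}

\subsection{Three periodic orbits and a free disk}

The next statement should be compared with \cite{KLT}, where the three disks are invariant rather than reducing.

\begin{lemma}\label{lm:triple}
Let $O_1,O_2,O_3$ be periodic orbits of $f$ of period at least $3$, and let $X$ be their union. If there are pairwise disjoint disks $D_i\supset O_i$ that are reducing for $X$, then no free open disk meets all three orbits.
\end{lemma}

\begin{proof}
Suppose that one does. Inside it, choose a closed disk whose boundary $c$ misses $X$ and which contains exactly one point of each orbit. In $\Sp\sm X$, the five curves $c$, $f(c)$, $\partial D_1$, $\partial D_2$, $\partial D_3$ induce different partitions of $X$, so they have distinct geodesics. By Lemma \ref{lm:curves} we may replace $c$ and the $\partial D_i$ by their geodesics, and $f$ by a homeomorphism of $\Sp$ isotopic to it relative to $X$, so that:
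\begin{itemize}
\item the disks $D_i\supset O_i$ are pairwise disjoint and $f(D_i)=D_i$;
\item $c\cap f(c)=\emptyset$;
\item $c$ and $f(c)$ are transverse to each $\partial D_i$ and form no bigon with it.
\end{itemize}

The curve $c$ separates two points of each orbit, so it meets all three disks. Their boundaries cut $c$ into \emph{chords}, which lie in the disks, and \emph{outer arcs}, and these alternate along $c$. Some outer arc joins two different disks, say $D_1$ and $D_2$. Not all outer arcs join these two, because $c$ meets $D_3$. So $c$ contains three consecutive pieces $a,\sigma,a'$, where $a$ is an outer arc joining $D_1$ and $D_2$, $\sigma$ is a chord, and $a'$ is an outer arc that does not join $D_1$ and $D_2$. We may assume $\sigma\subset D_1$. Let $y\in a$ and $y'\in a'$ be the endpoints of $\sigma$.

The disjoint arcs $a$ and $f(a)$ cut the closed annulus between $D_1$ and $D_2$ into two rectangles. One of them, $R$, misses $D_3$, and therefore misses $X$. Its side $J=R\cap\partial D_1$ joins $y$ to $f(y)$. We claim that $J$ contains neither $y'$ nor $f(y')$. Otherwise $a'$ or $f(a')$, being disjoint from $a\cup f(a)$, would be contained in $R$. That arc cannot end on $D_2$ or $D_3$, so it would have both ends on $J$ and would form a bigon.

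Let $I$ be the arc of $\partial D_1$ from $y$ to $y'$ that contains $J$. Since $f(\sigma)$ is disjoint from $\sigma$, the point $f(y')$ also lies in $I$. By the claim, the order along $I$ is
\[
y,\quad f(y),\quad f(y'),\quad y'.
\]
As $f$ preserves the orientation of $\partial D_1$, we get $f(I)\subset I$. So $f$ maps the half of $D_1$ bounded by $\sigma\cup I$ into itself, and this half contains either all of $O_1$ or none of it. Thus one of the two halves of $D_1$ is a bigon, a contradiction.
\end{proof}

\section{Proof of the main results}

We first derive Theorem \ref{th:main} from Theorem \ref{th:plane}. If $S$ is simply connected, then $\hat S$ is compact and (3) holds, so assume it is not. If $S$ is closed, then $\hat S$ is a plane and we put $f=\hat g$. Otherwise we attach the collar $\partial\hat S\times[0,1)$ to $\hat S$ to obtain a plane. We extend $\hat g$ and the deck transformations by letting them act on the first factor of the collar, and we call $f$ the extension of $\hat g$. A solution of $f^q(z)=T^p(z)$ in the collar projects to a solution in $\partial\hat S$. In both cases, then, $f$ and the deck group $G$ are as in Theorem \ref{th:plane}, and the conclusion of that theorem implies (2).

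Assume that (1) fails, and let $U$ be an open neighborhood of the compact set $F=\pi(\fix(\hat g))$ whose loops are null-homotopic in $S$. Each component of $\pi^{-1}(U)$ projects homeomorphically onto a component of $U$. Choose a compact neighborhood $N\subset U$ of $F$ so small that every point of $\hat N=\pi^{-1}(N)$ lies in the same component of $\pi^{-1}(U)$ as its image. The closure of $S\sm N$ is compact and misses $F$. So there are bounded open disks $B_1,\dots,B_n$ in the plane, each free for $f$ and disjoint from its nontrivial translates, whose translates cover $\hat S\sm\hat N$.

Since $N$ meets finitely many components of $U$, each in a compact set, there is $\ell>0$ that bounds all of the following:
\begin{itemize}
\item the diameter of the intersection of $\hat N$ with any component of $\pi^{-1}(U)$, and hence that of any orbit segment contained in $\hat N$;
\item the distance from any point of $\hat S$ to its image under $\hat g$;
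\item the diameters of the sets $B_i\cap\hat S$.
\end{itemize}

Let $O$ be a periodic orbit of $\hat g$ that meets at most two translates of each $B_i$. If $O\subset\hat N$, its diameter is at most $\ell$. Otherwise every point of $O$ is within $2\ell$ of $O\sm\hat N$, so $O$ is covered by $2n$ sets of diameter at most $5\ell$. Consecutive points of $O$ are within $\ell$ of each other, so the diameter of $O$ is less than $12n\ell$. Therefore, if (3) fails, some periodic orbit meets three translates of one $B_i$, and Theorem \ref{th:plane} gives (2). \qed

\subsection{Proof of Theorem \ref{th:plane}}

Let $f$ and $G$ be as in the theorem. Every $T\in G\sm\{\Id\}$ is a Brouwer homeomorphism, and so has no periodic points. We begin with an arc whose iterates advance slowly in the direction of $T$.

\begin{lemma}\label{lm:arc}
Let $x$ be a periodic point of $f$ and $T\in G\sm\{\Id\}$. Suppose that $T^{-p}f^q$ has no fixed point, where $p,q\ge1$, and put $\rho=p/q$. Then there are an arc $\alpha$ containing $x$ and a constant $C$ such that:
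\begin{itemize}
\item[(i)] $f^n(\alpha)\cap T^j(\alpha)=\emptyset$ whenever $n\ge0$ and $j\ge\rho n+C$;
\item[(ii)] $\alpha$ meets $T(\alpha)$, and $f(\alpha)$ meets $T^e(\alpha)$ for some $e\in\Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $k$ be the period of $x$. Lemma \ref{lm:brouwer}(a), applied to $(T^{-p}f^q)^k$, gives an arc $\alpha$ from $x$ to $T^{-kp}(x)$ that is free for the Brouwer homeomorphism
\[
h=T^{-P}f^{Q},\qquad\text{where } P=2kp \text{ and } Q=2kq.
\]

(i) Since the action is properly discontinuous, there is $C\ge1$ such that $T^jf^{-l}(\alpha)$ misses $\alpha$ whenever $j\ge C$ and $0\le l\le PQ$. Suppose that $f^n(\alpha)$ meets $T^j(\alpha)$, with $n\ge0$ and $j\ge\rho n+C$. Write $n=Qm+i$ with $0\le i<Q$, and put
\[
d=j-Pm\ge C,\qquad \varphi=T^df^{-i}.
\]
Applying $T^{-Pm}f^{-i}$, we see that $h^m(\alpha)$ meets $\varphi(\alpha)$. By the choice of $C$, the arcs $\alpha_s=\varphi^s(\alpha)$, $0\le s\le P$, are pairwise disjoint; in particular $m\ge1$. Since $\varphi$ commutes with $h$, these arcs are free for $h$, and $h^m(\alpha_s)$ meets $\alpha_{s+1}$ for $s<P$. Finally, $k$ divides $P$ and $Q$, so $h^d(\varphi^P(x))=x$, and $h^d(\alpha_P)$ meets $\alpha_0$. This contradicts Lemma \ref{lm:brouwer}(b).

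(ii) The arc $\alpha$ is not free for $T^{kp}$, so it is not free for $T$. Next, let $K$ be the projection of $\alpha$ to the open annulus $\A=\R^2/\langle T\rangle$. It is the image of a non-contractible loop, so it separates the two ends of $\A$. The induced homeomorphism $\ol f$ of $\A$ fixes each end, because $f$ preserves orientation and commutes with $T$. Suppose $\ol f(K)\cap K=\emptyset$. As $\ol f(K)$ also separates the ends, it lies in a component $W$ of $\A\sm K$ that is a neighborhood of one of them, and then $\ol f(W)\subset W$. So no point of $K$ returns to $K$, which is absurd since $x$ is periodic. Hence $\ol f(K)$ meets $K$, as required.
\end{proof}

\begin{proposition}\label{pr:split}
Let $T\in G\sm\{\Id\}$, and let $Z$ be a finite $f$-invariant set containing two points $x$ and $T(x)$. Suppose that $T^{-p}f^q$ has no fixed point, where $q\ge1$ and $\abs{p/q}<1/\#Z$. Then $Z$ is covered by two disjoint disks $D^-\ni x$ and $D^+\ni T(x)$ that are reducing for $Z$.
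\end{proposition}

\begin{proof}
We have $p\ne0$, because $f^q$ has periodic points and so is not a Brouwer homeomorphism. Replacing $(T,x,p)$ by $(T^{-1},T(x),-p)$ if necessary, assume $p>0$. Take $\rho$, $\alpha$ and $C$ from Lemma \ref{lm:arc}, and define
\[
\Sigma^-=\bigcup_{j\le0}T^j(\alpha),\qquad
\Sigma^+_t=\bigcup_{j\ge t}T^j(\alpha),\qquad
U_n=\bigcup_{i=0}^n f^i(\Sigma^-).
\]
By (ii), $f(\Sigma^-)$ meets $\Sigma^-$, and $f(\Sigma^+_s)$ meets $\Sigma^+_t$ for all $s$ and $t$. Also by (ii), the closed unbounded sets $\Sigma^+_t$ and $U_n$ are connected. By (i), $U_n$ misses $\Sigma^+_{\rho n+C}$. Let $V_n$ be the component of $\R^2\sm U_n$ that contains $\Sigma^+_{\rho n+C}$; it is an open disk with connected complement. Both $V_{n+1}$ and $f^{-1}(V_{n+1})$ are connected, miss $U_n$ and meet $\Sigma^+_{\rho n+C}$. Hence
\begin{equation}\label{eq:nested}
V_{n+1}\subset V_n\cap f(V_n).
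\end{equation}

Now we count. Let $j_n$ be the least integer $j$ with $T^j(x)\in V_n$. This sequence is nondecreasing, and
\[
1\le j_n\le\rho n+C+1.
\]
Put $m=\#Z$. Since $\rho m<1$, the sequence cannot increase in every interval of length $m$, so $j_n=j_{n+m}$ for some $n$. The $m+1$ nested disks $T^{1-j_n}(V_i)$, $n\le i\le n+m$, all contain $T(x)$ and miss $x$. Their intersections with $Z$ are nonempty, so two consecutive ones are equal. Call the two corresponding disks $V\supset V'$. By \eqref{eq:nested},
\[
V'\subset V\cap f(V),\qquad T(x)\in Z\cap V'=Z\cap V,\qquad x\notin V.
\]
Write $Z^+=Z\cap V$ and $Z^-=Z\sm V$.

Let $D^+\subset V'$ be a closed disk with $Z^+$ in its interior. Both $D^+$ and $f^{-1}(D^+)$ lie in $V$, so $D^+$ is reducing by Lemma \ref{lm:criterion}. In particular $Z^+$ and $Z^-$ are invariant.

The disk $V'$ contains some $\Sigma^+_t$. Joining this set to $D^+$ by a path in $V'$, we obtain a closed, connected, unbounded set $\Lambda$ with $D^+\subset\Lambda\subset V'$. The set $E=\R^2\sm V$ is connected. Both $E$ and $f(E)$ contain $Z^-$ and miss $V'$, so they lie in the same component $W$ of $\R^2\sm\Lambda$. This is an open disk, and $Z\cap W=Z^-$. The component of $W\cap f^{-1}(W)$ that contains $E$ contains a closed disk $D^-$ with $Z^-$ in its interior. This disk misses $D^+$, and it is reducing by Lemma \ref{lm:criterion}.
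\end{proof}

We can now finish. Let $O$ be the orbit in Theorem \ref{th:plane}. It meets three disjoint sets, so $k\ge3$. The orbits $O_i=T_i^{-1}(O)$ all meet $B$, and they are distinct because no nontrivial element of $G$ preserves a nonempty finite set. Let $X$ be their union. Suppose that the conclusion of the theorem fails for each of the transformations $T_j^{-1}T_i$, $i\ne j$. Since $T_j^{-1}T_i$ sends $O_i$ to $O_j$, Proposition \ref{pr:split} applies to every pair $O_i,O_j$, both with $Z=X$ and with $Z=O_i\cup O_j$.

Apply it first with $Z=X$. One of the two disks contains one orbit, and the other contains two. After renumbering, we have disjoint disks $D_1\supset O_1$ and $D\supset Y=O_2\cup O_3$ that are reducing for $X$. Apply it next with $Z=Y$, to get disjoint disks $D_2\supset O_2$ and $D_3\supset O_3$ that are reducing for $Y$. Compressing the plane into $D$ by an isotopy that fixes $Y$, we may assume $D_2\cup D_3\subset D$.

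The disks $D_2$ and $D_3$ are then reducing for $X$ as well. Indeed, by Lemma \ref{lm:curves}(a) applied to $X\cup\{\infty\}$, the map $f$ is isotopic relative to $X$ to a homeomorphism $f'$ of the plane with $f'(D)=D$. For $i=2,3$, the curves $\partial D_i$ and $f'(\partial D_i)$ lie in $D$ and are homotopic in $\R^2\sm Y$. This set retracts onto $D\sm Y$, so they are homotopic in $D\sm Y\subset\R^2\sm X$.

Thus $D_1,D_2,D_3$ are pairwise disjoint and reducing for $X$, while the free disk $B$ meets $O_1$, $O_2$ and $O_3$. This contradicts Lemma \ref{lm:triple}, and completes the proofs of Theorems \ref{th:plane} and \ref{th:main}. \qed

\begin{thebibliography}{BCLP04}

\bibitem[BCLP04]{BCLP}
F.~B\'eguin, S.~Crovisier, F.~Le Roux and A.~Patou, \emph{Pseudo-rotations of the closed annulus: variation on a theorem of J.~Kwapisz}, Nonlinearity \textbf{17} (2004), 1427--1453.

\bibitem[BGH93]{BGH}
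P.~Boyland, J.~Guaschi and T.~Hall, \emph{L'ensemble de rotation des hom\'eomorphismes pseudo-Anosov}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{316} (1993), 1077--1080.

\bibitem[Bro12]{Br}
L.~E.~J. Brouwer, \emph{Beweis des ebenen Translationssatzes}, Math. Ann. \textbf{72} (1912), 37--54.

\bibitem[FM12]{FM}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[Fra88]{Fr}
J.~Franks, \emph{Generalizations of the Poincar\'e--Birkhoff theorem}, Ann. of Math. (2) \textbf{128} (1988), 139--151.

\bibitem[Gui94]{Gu}
L.~Guillou, \emph{Th\'eor\`eme de translation plane de Brouwer et g\'en\'eralisations du th\'eor\`eme de Poincar\'e--Birkhoff}, Topology \textbf{33} (1994), 331--351.

\bibitem[Han85]{Ha1}
M.~Handel, \emph{Global shadowing of pseudo-Anosov homeomorphisms}, Ergodic Theory Dynam. Systems \textbf{5} (1985), 373--377.

\bibitem[Han90]{Ha2}
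M.~Handel, \emph{The rotation set of a homeomorphism of the annulus is closed}, Comm. Math. Phys. \textbf{127} (1990), 339--349.

\bibitem[Jau14]{Ja}
O.~Jaulent, \emph{Existence d'un feuilletage positivement transverse \`a un hom\'eomorphisme de surface}, Ann. Inst. Fourier \textbf{64} (2014), 1441--1476.

\bibitem[KLT18]{KLT}
A.~Koropecki, P.~Le Calvez and F.~A. Tal, \emph{A triple boundary lemma for surface homeomorphisms}, Proc. Amer. Math. Soc. \textbf{146} (2018); arXiv:1711.00920.

\bibitem[LC05]{LC}
P.~Le Calvez, \emph{Une version feuillet\'ee \'equivariante du th\'eor\`eme de translation de Brouwer}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{102} (2005), 1--98.

\bibitem[LCT18]{LCT}
P.~Le Calvez and F.~A. Tal, \emph{Forcing theory for transverse trajectories of surface homeomorphisms}, Invent. Math. \textbf{212} (2018), 619--729; arXiv:1503.09127.

\bibitem[LT22]{LT}
X.-C. Liu and F.~A. Tal, \emph{On non-contractible periodic orbits and bounded deviations}, arXiv:2201.05661.

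\bibitem[Tal16]{Tal}
F.~A. Tal, \emph{On non-contractible periodic orbits for surface homeomorphisms}, Ergodic Theory Dynam. Systems \textbf{36} (2016); arXiv:1307.1664.

\end{thebibliography}

\end{document}
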